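# The Poisson matching lemma by symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the Poisson matching lemma of Li and Anantharam at full strength: on general spaces, for all ranks, and in conditional form. Earlier proofs compute the matching probability from the law of the arrival times and then estimate it. Ours never uses that law. The matching probability conditioned on the first sample and the matching probability conditioned on the second add up to at least 1, and Bayes' rule gives their ratio. For arbitrary ranks, the same argument gives one linear identity, which implies all the bounds and the exact distribution.

## 1. The theorem and earlier proofs

Let $\mu$ be a $\sigma$-finite measure on a Polish space $\mathcal U$. Let $P=f\mu$ and $Q=g\mu$ be probability measures, and put $r=f/g\in[0,\infty]$ wherever $f+g>0$. We do not assume $P\ll Q$.

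Let $\Pi$ be a Poisson process on $\mathcal U\times(0,\infty)$ with intensity $\mu\otimes\mathrm{Leb}$. A point $(u,t)$ has *location* $u$, *$P$-score* $t/f(u)$ and *$Q$-score* $t/g(u)$. Ordering the points by increasing score gives each one a *$P$-rank* and a *$Q$-rank*. An infinite score has infinite rank. We use the following notation.

- The point of $P$-rank $j$ has location $U_j$, $P$-score $\sigma_j$ and $Q$-rank $K_j$.
- The point of $Q$-rank $k$ has location $V_k$, $Q$-score $\tau_k$ and $P$-rank $J_k$.

Thus $U_1$ and $V_1$ are the Poisson functional representations of $P$ and $Q$ introduced by Li and El Gamal [2]. In [1], $K_j$ is written $\Upsilon_{P\Vert Q}(j)$.

**Theorem 1 (Li and Anantharam [1]).** *The following hold for all $j,k\ge1$ and $P$-almost every $u$, with $c=r(u)$.*

**(a)** $\displaystyle \Pr(K_1>k\mid U_1=u)\le\Big(\frac c{1+c}\Big)^k\le\frac c{k+c}$.

**(b)** $\mathbb E[K_j\mid U_j=u]\le 1+jc$, *and* $\Pr(K_j>k\mid U_j=u)\le\min\{1,jc/k\}$.

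**(c)** $\Pr(K_j>1\mid U_j=u)\le1-(1-\min\{c,1\})^j$.

**(d)** *If $c<\infty$, put $\beta=\int\min\{f,cg\}\,d\mu$ and $\alpha=c-\beta$. Then for $0\le z<1$,*

$$\mathbb E[z^{K_j-1}\mid U_j=u]=\frac{(1-\beta+\beta z)^{j-1}}{(1+\alpha-\alpha z)^j}.$$

When $c=\infty$, the fractions in (a) are read as 1 and all the bounds are trivial. So only locations in $D=\{f>0,\ g>0\}$ need attention.

Since $K_j\le k$ implies $U_j\in\{V_1,\dots,V_k\}$, the case $k=1$ of (a) gives the **Poisson matching lemma** [1, Lemma 1]:

$$\Pr(V_1\ne U_1\mid U_1=u)\le 1-\frac1{1+r(u)}.\tag{1}$$

Parts (a)–(c) are the **generalized Poisson matching lemma** [1, Lemma 3]. Part (d) is the exact law from [1, Appendix A], a binomial variable plus an independent negative binomial variable.

### Earlier proofs

The proof in [1] conditions on both $U_j$ and $\sigma_j$ and splits the remaining points into three independent families. It describes these families using memorylessness and uniform order statistics, and computes two Poisson means and a binomial parameter. It then integrates over the Erlang law of $\sigma_j$ and estimates the result.

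The shortest earlier argument I know treats $j=k=1$ on a countable alphabet. It evaluates a race of exponential variables to get

$$\Pr(U_1=V_1=u)=\Big(\sum_v\max\Big\{\frac{P(v)}{P(u)},\frac{Q(v)}{Q(u)}\Big\}\Big)^{-1}.$$

See Moulton and Jiang [3] and Angel and Spinka [4, §2.2]. Bounding the maximum by a sum gives (1). General spaces require an additional step, as [4] notes. This can be supplied by Palm calculus, as in the formula of Dombry, Ribatet and Stoev for concurrent extremes [5].

These arguments do not treat higher ranks. Later work quotes the generalized lemma from [1], as in [6], or proves different multi-sample variants [7, 8]. I know of no earlier proof of all of Theorem 1 other than the one in [1].

### What is new

The contribution is the proof. It uses one standard independence property, the same one that explains why $U_1\sim P$. It needs no memorylessness, order statistics or Palm calculus, and no formula for the exponential, Erlang or Poisson distribution.

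In particular, (1) follows on every space without evaluating any probability (§3). The full theorem follows by writing the probability of one event in two ways (§4). Section 5 proves the conditional versions [1, Lemmas 2 and 4], and §6 turns to coding. No result of [1] is assumed.

## 2. The one input

We use three textbook properties of Poisson processes with $\sigma$-finite intensity [9, Chapter 5].

- *Restriction.* The restrictions to disjoint measurable sets are independent Poisson processes.
- *Mapping.* The image under a measurable map is a Poisson process with the image intensity.
- *Marking.* Attaching i.i.d. marks of law $P$, independent of the process, to a Poisson process of intensity $\nu$ gives a Poisson process of intensity $P\otimes\nu$.

**Lemma 2.** *Almost surely $\sigma_1<\sigma_2<\cdots\to\infty$. The location $U_j$ has law $P$ and is independent of the pair*

$$\big(\sigma_j,\ \ \Pi\text{ with its point of }P\text{-rank }j\text{ deleted}\big).$$

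*The same holds for $Q$, $V_k$ and $\tau_k$.*

*Proof.* On $\{f>0\}$, the map $(u,t)\mapsto(u,t/f(u))$ sends $\mu\otimes\mathrm{Leb}$ to $P\otimes\mathrm{Leb}$, because the preimage of $E\times(0,s]$ has measure $sP(E)$. By mapping and marking, $(\sigma_i)$ is a unit-rate Poisson process, and the $U_i$ are i.i.d. with law $P$ and independent of it. By restriction, all of these are independent of the points located in $\{f=0\}$. The displayed pair is a function of those points, of $(\sigma_i)$ and of $(U_i)_{i\ne j}$. ∎

So conditioning on $U_j=u$ amounts to moving one point to the location $u$ while keeping its $P$-score. Its $Q$-score becomes $r(u)\sigma_j$, and nothing else changes.

## 3. Proof of the Poisson matching lemma

Say that there is a *match* if one point comes first in both orders. For $u\in D$, put $c=r(u)$ and

$$a(u)=\Pr(\text{match}\mid U_1=u),\qquad b(u)=\Pr(\text{match}\mid V_1=u).$$

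By Lemma 2, $a(u)$ is the *unconditional* probability that every point other than the $P$-winner has $Q$-score at least $c\sigma_1$. This certainly happens if the smallest $Q$-score $\tau_1$ is at least $c\sigma_1$. Arguing symmetrically for $b$, we get

$$a(u)\ge\Pr(\tau_1\ge c\sigma_1),\qquad b(u)\ge\Pr(\tau_1\le c\sigma_1).$$

Hence $a+b\ge1$.

On a match we have $U_1=V_1$. So $fa$ and $gb$ are both densities on $D$ of the measure $E\mapsto\Pr(\text{match},\,U_1\in E)$, and $b=ra$ almost everywhere on $D$. Therefore $(1+r)a\ge1$, which proves (1). ∎

## 4. Proof of Theorem 1

We repeat the argument for arbitrary ranks, this time keeping track of the moved point. For a constant $c\in(0,\infty)$, define two counts.

- $A_j(c)$ is the number of points, other than that of $P$-rank $j$, with $Q$-score $<c\sigma_j$.
- $B_k(c)$ is the number of points, other than that of $Q$-rank $k$, with $P$-score $\le\tau_k/c$.

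Both are finite. By Lemma 2, $A_j(c)$ is independent of $U_j$, and $B_k(c)$ is independent of $V_k$. Put

$$p_{jk}(c)=\Pr(A_j(c)=k-1),\qquad q_{jk}(c)=\Pr(B_k(c)=j-1).$$

Finite scores have no ties, so $K_j=1+A_j(r(U_j))$ when $U_j\in D$, and $J_k=1+B_k(r(V_k))$ when $V_k\in D$. For $u\in D$, Lemma 2 therefore gives

$$\Pr(K_j=k\mid U_j=u)=p_{jk}(r(u)),\qquad \Pr(J_k=j\mid V_k=u)=q_{jk}(r(u)).$$

**Bayes' rule.** For measurable $E\subseteq D$, the events $\{K_j=k,\ U_j\in E\}$ and $\{J_k=j,\ V_k\in E\}$ coincide. Hence $\int_Ep_{jk}(r)f\,d\mu=\int_Eq_{jk}(r)g\,d\mu$. So for almost every $u\in D$, the number $c=r(u)$ satisfies

$$q_{jk}(c)=c\,p_{jk}(c)\qquad\text{for all }j,k.\tag{2}$$

Fix any $c$ satisfying (2), and omit it from the notation.

**One event, counted twice.** The event $\{\tau_k<c\sigma_j\}$ says that at least $k$ points have $Q$-score $<c\sigma_j$. The number of such points is $A_j+\mathbf 1\{r(U_j)<c\}$, and the two summands are independent. Thus

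$$\Pr(\tau_k<c\sigma_j)=\sum_{l>k}p_{jl}+P\{f<cg\}\,p_{jk}.$$

The same event says that at most $j-1$ points have $P$-score $\le\tau_k/c$. The number of such points is $B_k+\mathbf 1\{r(V_k)\ge c\}$, again with independent summands. Thus

$$\Pr(\tau_k<c\sigma_j)=\sum_{i\le j}q_{ik}-Q\{f\ge cg\}\,q_{jk}.$$

Equate the two expressions and use (2). Since $P\{f<cg\}+c\,Q\{f\ge cg\}=\beta$, we obtain

$$\boxed{\ \sum_{l>k}p_{jl}\;=\;c\sum_{i\le j}p_{ik}\;-\;\beta\,p_{jk}\ }\tag{3}$$

The left side is $\Pr(K_j>k\mid U_j=u)$. Note that $0\le\beta\le\min\{1,c\}$. The theorem now follows from (3).

**(a)** Let $t_k=\sum_{l>k}p_{1l}$, so $t_0=1$. With $j=1$, (3) gives $t_k\le c(t_{k-1}-t_k)$, that is, $t_k\le\frac c{1+c}t_{k-1}$. This proves the first inequality. The second is Bernoulli's inequality $(1+1/c)^k\ge1+k/c$.

**(b)** Summing (3) over $k\ge1$ gives $\mathbb E[K_j-1\mid U_j=u]=jc-\beta\le jc$. The tail bound is Markov's inequality.

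**(d)** Put $\varphi_j=\sum_kp_{jk}z^{k-1}$ and $w=1-z$. Multiplying (3) by $wz^{k-1}$ and summing over $k$ gives

$$1-\varphi_j=w\Big(c\sum_{i\le j}\varphi_i-\beta\varphi_j\Big).$$

For $j=1$ this reads $(1+\alpha w)\varphi_1=1$. Subtracting consecutive equations gives $(1+\alpha w)\varphi_{j+1}=(1-\beta w)\varphi_j$. Together these give (d).

**(c)** Setting $z=0$ in (d) gives $p_{j1}\ge\big(\frac{1-\beta}{1+\alpha}\big)^j$. The base is nonnegative and equals $1-\frac c{1+\alpha}$, which is at least $1-c$. ∎

## 5. The conditional versions

In coding applications, the decoder's distribution depends on an observation of the selected point. Let $P_x=f_x\mu$ and $Q_y=g_y\mu$ be probability kernels with jointly measurable densities, and let $j(x)\in\mathbb N$ be measurable.

**Theorem 3.** *Let $X$ be independent of $\Pi$. Select the point of $P_X$-rank $j(X)$, and call its location $U$. Let $Y$ be conditionally independent of $\Pi$ given $(X,U)$, and let $K$ be the $Q_Y$-rank of the selected point.*

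*For almost every value $(x,u,y)$ of $(X,U,Y)$, the conditional law of $K$ satisfies (b)–(d) with*

$$P=P_x,\qquad Q=Q_y,\qquad j=j(x),\qquad c=f_x(u)/g_y(u).$$

*It also satisfies (a) when $j(x)=1$.*

This contains Lemmas 2 and 4 of [1], since a random rank can be included in $X$.

*Proof.* As before, we may assume $0<c<\infty$. Let $R$ be the pair consisting of the selected point's $P_X$-score and the remaining points. Given $X$, Lemma 2 makes $R$ independent of $U$. Given $(X,U)$, it is independent of $Y$ by hypothesis. So the law of $R$ given $(x,u,y)$ is its law given $X=x$ alone. Hence the conditional law of $K-1$ is that of $A_j(c)$ for the fixed pair $(P_x,Q_y)$.

The null set excluded in (2) could depend on $y$, and $y$ may determine $u$. We therefore check that, for any fixed pair $(P,Q)$, **equation (2) holds for every $c\in(0,\infty)$**. Section 4 then completes the proof.

Add two new locations $*$ and $*'$ to $\mathcal U$, each of $\mu$-mass 1, and extend $\Pi$ independently over them. For small $\varepsilon>0$, put $\theta=1-(1+c)\varepsilon$ and

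$$P^\varepsilon=\theta P+c\varepsilon\,\delta_*+\varepsilon\,\delta_{*'},\qquad Q^\varepsilon=\theta Q+\varepsilon\,\delta_*+c\varepsilon\,\delta_{*'}.$$

The location $*$ is an atom with density ratio $c$, so (2) holds at $c$ for this pair. All old scores are multiplied by the same factor $1/\theta$, and the smallest new score tends to infinity as $\varepsilon\to0$. Hence, almost surely, $A_j(c)$ and $B_k(c)$ equal their original values for all small $\varepsilon$. Bounded convergence gives (2) for $(P,Q)$.

Finally, tie-breaking does not affect $K$. For $(P^\varepsilon,Q^\varepsilon)$, the event that another point has $Q^\varepsilon$-score exactly $c\sigma_j$ is independent of $\{U_j=*\}$, and the two together produce a tie. So that event is null, and by the same limit it is null for $(P,Q)$. ∎

## 6. Coding consequences

The coding theorems of [1] are deduced there from Lemmas 1–4, all of which are now proved. For completeness, here is the deduction from [1] of its one-shot Gelfand–Pinsker bound. Write $\iota$ for information density in bits.

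**Corollary 4 ([1, Theorem 2]).** *Consider a channel $P_{Y|X,S}$ whose state $S\sim P_S$ is known to the encoder. Fix $P_{U|S}$ and an input map $X=x(U,S)$ such that $P_{US}\ll P_U\otimes P_S$ and $P_{UY}\ll P_U\otimes P_Y$. There is a code for $L$ equiprobable messages with error probability at most*

$$\mathbb E\Big[1-\big(1+L\,2^{\iota(U;S)-\iota(U;Y)}\big)^{-1}\Big].$$

*Proof.* Let $P_M$ be uniform on the messages, and take $\mu=P_U\otimes P_M$. Given $(m,s)$, the encoder finds the location $(U,m)$ of the first point for $P_{U|S=s}\otimes\delta_m$ and sends $x(U,s)$. Given $y$, the decoder outputs the message coordinate of the first point for $P_{U|Y=y}\otimes P_M$.

By Lemma 2, $(S,U,Y)$ has the prescribed law. The density ratio at the selected point is $L\,2^{\iota(U;S)-\iota(U;Y)}$. Theorem 3 gives the bound on average over $\Pi$, so some realization of $\Pi$ attains it. ∎

Identity (3) also gives a single bound that implies both channel coding bounds of [1].

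**Corollary 5.** *Fix a channel $P_{Y|X}$ and an input law $P_X$ with $P_{XY}\ll P_X\otimes P_Y$, and put $C=2^{-\iota(X;Y)}$. There is a code for $L$ equiprobable messages with error probability at most*

$$1-\mathbb E\Big[\frac1L\sum_{m=1}^L(1+C)^{-m}\Big].$$

*Proof.* Put $s_m=\sum_{i\le m}p_{i1}(c)$, with $s_0=0$. With $k=1$, (3) gives $1-(s_m-s_{m-1})\le cs_m$. By induction, $s_L\ge\sum_{m=1}^L(1+c)^{-m}$.

Take $\mu=P=P_X$ and encode $m$ as $U_m$. Decode $y$ as the $P$-rank of the first point for $P_{X|Y=y}$. The message is uniform and independent of $(X,Y)$. By the proof of Theorem 3, the success probability given $(X,Y)$ is $s_L/L$, computed for the pair $(P_X,P_{X|Y})$ at $c=C$. Take expectations and fix a realization of $\Pi$. ∎

The average inside the expectation equals $(1-(1+C)^{-L})/(LC)$. By Bernoulli's inequality it is at least $(1+LC)^{-1}$, which gives [1, Proposition 1]. By convexity it is also at least $(1+C)^{-(L+1)/2}\ge(1-\min\{C,1\})^{(L+1)/2}$, which gives [1, Theorem 1].
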